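\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Oo}{\mathcal O}
\newcommand{\e}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{Balancing Gaussian processes in an arbitrary norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a factor $5/4$, the discrepancy of $n$ independent copies of a centered Gaussian vector $X$ in any separable Banach space. If the expected number of signings with loss at most $a$ is large, then with high probability some signing has loss at most $5a/4$, uniformly in the norm, the covariance and the dimension. For infinite-dimensional $X$ the discrepancy is thus of order $\sqrt n\,r_n$, where $\Pp\{\|X\|\le r_n\}=2^{-n}$. When the small-ball function is regularly varying with exponent at most $2$, the discrepancy is $(1+o(1))\sqrt n\,r_n$. For every larger exponent this can fail. As consequences, we obtain the exact asymptotic discrepancy of fractional Brownian motion for $H\ge1/2$ and prove the lognormal limit conjectured by Luo and Xu for Brownian motion. The main tool is an inequality that bounds the noise stability of a symmetric convex set by the Gaussian measures of its dilates.
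\end{abstract}

\section{Introduction}

The \emph{discrepancy} of vectors $x_1,\dots,x_n$ in a normed space is
\[
\disc(x_1,\dots,x_n)\coloneqq\min_{\sigma\in\{\pm1\}^n}\Big\|\sum_{i=1}^n\sigma_ix_i\Big\|.
\]
For deterministic vectors, beginning with Spencer's theorem \cite{Spe}, much of the theory can be phrased through the Gaussian measure of a convex body. A body of measure at least $1/2$ yields a full signing \cite{Ban}, and a symmetric body of exponentially small measure yields a partial one \cite{Gia}. See \cite{AS} for recent work on small-ball estimates for full signings.

For random vectors, the theory has been developed one model at a time. Scalars were treated in \cite{KKLO}, and standard Gaussian vectors in $\ell_\infty^m$ with $m=o(n)$ in \cite{Cos,TMR}. The case $m=\Theta(n)$ is the symmetric binary perceptron \cite{APZ,PX,ALS}. Gaussian matrices in the operator norm were studied by Maillard \cite{Mai}, who also found, under a technical hypothesis, parameters at which the second-moment method fails. Each of these works estimates the probability that two correlated Gaussian vectors lie in the same ball, using the structure of the particular norm. Concentration of the discrepancy is known for broader classes of constraints \cite{Alt}, but it does not locate the value.

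Luo and Xu \cite{LX} took the problem to function spaces. For fractional Brownian motion (fBm) with Hurst exponent $H$ in the uniform norm, they showed that the discrepancy is $n^{1/2-H}$ up to powers of $\log n$. For Brownian motion they identified the threshold $a_0=\pi/\sqrt{8\log2}$, with an upper bound that holds with constant probability. They asked for a high-probability statement, conjectured a lognormal limit for the number of solutions, and asked what happens for general Gaussian processes, random fields and tensors. We show that one formula covers all Gaussian inputs and all norms.

\paragraph{Main results.}
Throughout, $X$ is a nonzero centered Gaussian vector in a separable Banach space, $X_1,\dots,X_n$ are independent copies, and $\disc_n\coloneqq\disc(X_1,\dots,X_n)$. We call $X$ \emph{infinite-dimensional} if its law is not carried by a finite-dimensional subspace. Put
\[
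\phi(r)\coloneqq-\log\Pp\{\|X\|\le r\},\qquad S_\sigma\coloneqq\frac1{\sqrt n}\sum_{i=1}^n\sigma_iX_i,\qquad N_n(r)\coloneqq\#\{\sigma:\|S_\sigma\|\le r\}.
\]
Each $S_\sigma$ has the law of $X$, so $\E N_n(r)=2^ne^{-\phi(r)}$. This expectation equals one at the radius $r_n$ defined by
\[
\phi(r_n)=n\log2 .
\]
If $\E N_n(r)$ is small, then $\disc_n>\sqrt n\,r$ with high probability by Markov's inequality. Our first theorem says that this obstruction is the only one, up to a dilation by $5/4$.

\begin{theorem}\label{thm:main}
For every $\e>0$ there is $M$, depending only on $\e$, such that for every space, every $X$, every $n$ and every $r>0$,
\[
2^n\,\Pp\{\|X\|\le r\}\ge M\quad\Longrightarrow\quad\Pp\Big\{\disc_n\le\tfrac54\sqrt n\,r\Big\}\ge1-\e .
\]
In particular, for any fixed infinite-dimensional $X$, with probability $1-o(1)$,
\[
(1-o(1))\sqrt n\,r_n\le\disc_n\le\big(\tfrac54+o(1)\big)\sqrt n\,r_n .
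\]
\end{theorem}

The statement resembles the Kahn--Kalai conjecture \cite{PP}, in that a threshold is located by an expectation with no structural assumptions, although the proofs are unrelated. Since the space may depend on $n$, the theorem includes Gaussian matrices and tensors in any norm. For Gaussian processes, it makes the order of the discrepancy equivalent to the small-ball problem, on which there is a large literature \cite{LS}.

The factor $5/4$ can be removed when small balls are not too unlikely. We say that $X$ has \emph{small-ball exponent} $\alpha\in[0,\infty)$ if $\phi(ur)/\phi(r)\to u^{-\alpha}$ as $r\to0$ for every $u>0$. Set
\[
\zeta_\alpha\coloneqq1\quad(\alpha\le2),\qquad\zeta_\alpha\coloneqq(\alpha/2)^{1/\alpha}\quad(\alpha>2).
\]

\begin{theorem}\label{thm:sharp}
Let $X$ be infinite-dimensional with small-ball exponent $\alpha$.
\begin{enumerate}
\item[(1)] With probability $1-o(1)$, we have $1-o(1)\le\disc_n/(\sqrt n\,r_n)\le\zeta_\alpha+o(1)$. Thus, if $\alpha\le2$,
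\[
\disc_n/(\sqrt n\,r_n)\to1\quad\text{in probability}.
\]
\item[(2)] Let $s_n/r_n\to\zeta\in(\zeta_\alpha,\infty)$ and $W_n\coloneqq N_n(s_n)/\E N_n(s_n)$. Then $\lambda_n\coloneqq\log\E W_n^2$ is bounded. Along any subsequence on which $\lambda_n\to\lambda$, the variable $W_n$ converges in distribution to $\mathrm{Lognormal}(-\lambda/2,\lambda)$.
\end{enumerate}
\end{theorem}

Here $\mathrm{Lognormal}(\mu,\lambda)$ is the law of the exponential of an $N(\mu,\lambda)$ variable. Exponent $2$ is that of Brownian motion, and it is the exact limit of validity of the first-moment formula.

\begin{theorem}\label{thm:counter}
For every $\alpha>2$ there are $\e,\kappa>0$ and a Gaussian vector $X$ in a separable Banach space such that $\phi(r)\sim\kappa r^{-\alpha}$ as $r\to0$ and $\Pp\{\disc_n>(1+\e)\sqrt n\,r_n\}\to1$.
\end{theorem}

For fBm on $[0,1]$ with the uniform norm, Li and Linde \cite{LL} proved that $r^{1/H}\phi(r)$ has a limit $\kappa_H\in(0,\infty)$ as $r\to0$. For Brownian motion, $\kappa_{1/2}=\pi^2/8$. Let $a(H)\coloneqq(\kappa_H/\log2)^H$, so that $a(1/2)=a_0$. Let $\beta\in[0.982,0.983]$ be the constant of \cite[Theorem 1.2]{LX}.

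\begin{corollary}\label{cor:fbm}
Let $X$ be fBm on $[0,1]$ with the uniform norm.
\begin{enumerate}
\item[(1)] If $H\ge1/2$, then $n^{H-1/2}\disc_n\to a(H)$ in probability.
\item[(2)] If $H<1/2$, then $a(H)-o(1)\le n^{H-1/2}\disc_n\le(2H)^{-H}a(H)+o(1)$ with probability $1-o(1)$. The factor $(2H)^{-H}$ is less than $1.21$.
\item[(3)] If $H=1/2$ and $a>a_0$, the number $Z_n(a)$ of signings with $\|\sum_i\sigma_iX_i\|_\infty\le a$ satisfies
\[
\frac{Z_n(a)}{\E Z_n(a)}\xrightarrow{d}\mathrm{Lognormal}\Big(-\frac{\lambda(a)}2,\lambda(a)\Big),\qquad\lambda(a)=-\frac12\log\Big(1-\frac\beta{a^2}\Big).
\]
\end{enumerate}
\end{corollary}

Part (3) is Conjecture 5.1 of \cite{LX}. Table~\ref{tab} compares these results with \cite{LX}. Its last two rows follow from Theorem~\ref{thm:main}, using $\phi(r)\asymp r^{-k/H}$ for L\'evy's fBm \cite{LS} and $\phi(r)\asymp r^{-2}\log^3(1/r)$ for the Brownian sheet \cite{Tal}.

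\begin{table}[ht]
\centering
\begin{tabular}{@{}lll@{}}
\toprule
Process (uniform norm) & Upper bound in \cite{LX} & Discrepancy, this paper\\
\midrule
fBm, $H<1/2$ & $\Oo(n^{1/2-H}\sqrt{\log n})$ & $a(H)n^{1/2-H}$ within a factor $1.21$\\
Brownian motion & any $a>a_0$, constant probability & $a_0+o(1)$\\
fBm, $H>1/2$ & $\Oo(n^{1/2-H}(\log n)^{H+1/2})$ & $(a(H)+o(1))n^{1/2-H}$\\
L\'evy's fBm on $[0,1]^k$ & --- & $\Theta(n^{1/2-H/k})$\\
Brownian sheet on $[0,1]^2$ & --- & $\Theta((\log n)^{3/2})$\\
\bottomrule
\end{tabular}
\caption{All entries in the last column hold with probability $1-o(1)$.}\label{tab}
\end{table}

The upper bounds rest on one inequality, which replaces the model-specific two-point estimates. Let $X^\rho\coloneqq\rho X+\sqrt{1-\rho^2}\,X'$, where $X'$ is an independent copy of $X$. For $|\rho|<1$, let $R=R_\rho\ge1$ be a random variable with
\begin{equation}\label{eq:R}
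\Pp\{R\le u\}=(1+\tau^2u^{-4})^{-1/2}\quad(u\ge1),\qquad\tau\coloneqq\frac{2|\rho|}{1-\rho^2}.
\end{equation}
It has an atom of mass $(1-\rho^2)/(1+\rho^2)$ at $1$.

\begin{theorem}\label{thm:noise}
For every $X$, every $r>0$ and every $|\rho|<1$,
\[
-\log\Pp\{\|X\|\le r,\ \|X^\rho\|\le r\}\ \ge\ \phi(r)+\E\,\phi(R_\rho r).
\]
\end{theorem}

Keeping only the atom gives the lower bound $2\phi(r)/(1+\rho^2)$. This improves on the bound $2\phi(r)/(1+|\rho|)$ from hypercontractivity, in the spirit of the improved logarithmic Sobolev inequalities of \cite{FIL}. The constants in Theorems~\ref{thm:main} and~\ref{thm:sharp} need the contribution of the larger dilates.

The proof of Theorem~\ref{thm:noise} reduces a functional inequality to Gaussian inputs. That method is not new. It goes back to Lieb \cite{Lie} and to Ball's convolution inequality (see \cite{BCCT}). We follow the version for even log-concave functions of Nakamura and Tsuji \cite{NT}; see also \cite{Mil,MNT}. What is new is the inequality to which it is applied.

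Lognormal limits are known for the Sherrington--Kirkpatrick model \cite{ALR} and for symmetric perceptrons \cite{ALS,SS,DGHL}, where the constraints are independent. In our setting they need not be. We make rigorous a version of the formal moment calculation in \cite[Section 5]{LX} by working one Wiener chaos at a time, which avoids the moment indeterminacy noted there.

\paragraph{Organization.}
Section~\ref{sec:noise} proves Theorem~\ref{thm:noise}. Section~\ref{sec:logn} gives a general criterion for a lognormal limit. Section~\ref{sec:bal} verifies the criterion and proves the remaining results. Section~\ref{sec:con} lists what is left open.

\section{Noise stability of symmetric convex sets}\label{sec:noise}

We first prove a scalar inequality. We then lift it to Gaussian functions, to even log-concave functions, and finally to indicators of balls. By symmetry we may take $0<\rho<1$, the case $\rho=0$ being trivial. We write $G$ for a standard Gaussian vector in $\R^m$, $\gamma$ for its law, and $|\cdot|$ for the Euclidean norm.

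\subsection{A scalar inequality}

Let $V\coloneqq R^{-2}$, so that $\Pp\{V\ge v\}=(1+\tau^2v^2)^{-1/2}$ for $0<v\le1$. Let $c\coloneqq\delta_1+\mathrm{law}(V)$, a measure of mass $2$ on $(0,1]$. Fix an integer $N\ge1$ and discretize $c$ by
\[
v_j\coloneqq j/N,\qquad c_j\coloneqq c\big([j/N,(j+1)/N)\big),\qquad j=1,\dots,N.
\]
Define $g(y)\coloneqq y-1-\log y$ for $0<y\le1$ and $g(y)\coloneqq0$ for $y\ge1$. Put $D(a)\coloneqq(1+a)^2-\rho^2a^2$.

\begin{lemma}\label{lem:scalar}
If $a_1,\dots,a_N\ge0$ and $a=\frac12\sum_jc_ja_j$, then $\sum_jc_j\log(1+v_ja_j)\le\log D(a)$.
\end{lemma}

\begin{proof}
Let $s=s(a)\coloneqq D'(a)/(2D(a))$. This function decreases from $s(0)=1$. With $x\coloneqq1+(1-\rho^2)a$, we have
\[
s=\frac{(1-\rho^2)x}{x^2-\rho^2},\qquad\sqrt{1+\tau^2s^2}=\frac{x^2+\rho^2}{x^2-\rho^2}.
\]
Integration by parts gives
\[
\E\Big(1-\frac sV\Big)_+=\int_s^1\frac{s\,dv}{v^2\sqrt{1+\tau^2v^2}}=\sqrt{1+\tau^2s^2}-s\sqrt{1+\tau^2}.
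\]
Since $1+\sqrt{1+\tau^2}=2/(1-\rho^2)$, it follows that
\begin{equation}\label{eq:water}
\int\Big(1-\frac sv\Big)_+c(dv)=1+\sqrt{1+\tau^2s^2}-\frac{2s}{1-\rho^2}=\frac{2x(x-1)}{x^2-\rho^2}=2as.
\end{equation}
We claim that
\begin{equation}\label{eq:dual}
\log D(a)=2as+\int g(s/v)\,c(dv).
\end{equation}
Both sides vanish at $a=0$. Also $\partial_sg(s/v)=-s^{-1}(1-s/v)_+$. By \eqref{eq:water}, the derivative in $a$ of the right side is $2s+2as'-2as'=(\log D)'(a)$, which proves \eqref{eq:dual}.

Maximizing over $b\ge0$ shows that $\log(1+vb)\le sb+g(s/v)$. Hence
\[
\sum_jc_j\log(1+v_ja_j)\le2as+\sum_jc_jg(s/v_j)\le2as+\int g(s/v)\,c(dv),
\]
because $v\mapsto g(s/v)$ is nonnegative and nondecreasing. Now apply \eqref{eq:dual}.
\end{proof}

\subsection{Reduction to Gaussian functions}

For $L>0$, let $\mathcal F_L$ be the set of functions $e^{-U}$ on $\R^m$ such that $U$ is even and both $U$ and $L|x|^2/2-U$ are convex. For $\mathbf f=(f_1,\dots,f_N)\in\mathcal F_L^N$, put
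\[
F\coloneqq\prod_jf_j^{c_j/2},\qquad\Lambda(\mathbf f)\coloneqq\frac{\E[F(G)F(G^\rho)]}{\prod_j\big(\E f_j(\sqrt{v_j}\,G)\big)^{c_j}}.
\]

\begin{lemma}\label{lem:func}
For all $\mathbf f\in\mathcal F_L^N$, we have $\Lambda(\mathbf f)\le1$.
\end{lemma}

\begin{proof}
First let $f_j(x)=e^{-\langle x,A_jx\rangle/2}$ with $A_j\succeq0$. Work in an orthonormal basis in which $\frac12\sum_jc_jA_j$ is diagonal, with entries $\bar a_i$. The numerator of $\Lambda$ is $\prod_iD(\bar a_i)^{-1/2}$. By Hadamard's inequality and Lemma~\ref{lem:scalar}, the denominator is
\[
\prod_j\det(\mathrm{Id}+v_jA_j)^{-c_j/2}\ge\prod_i\prod_j\big(1+v_j(A_j)_{ii}\big)^{-c_j/2}\ge\prod_iD(\bar a_i)^{-1/2}.
\]
So the lemma holds for these functions. It remains to show that they include a maximizer.

Multiplying an $f_j$ by a constant does not change $\Lambda$. The functions in $\mathcal F_L$ with $U(0)=0$ satisfy $0\le U\le L|x|^2/2$, so they form a compact set under locally uniform convergence. By dominated convergence, $\Lambda$ is continuous on this set and attains its supremum $\Lambda^*\in(0,\infty)$.

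Given $\mathbf f$, define
\[
f_j^x(y)\coloneqq f_j\Big(\frac{x+y}{\sqrt2}\Big)f_j\Big(\frac{x-y}{\sqrt2}\Big),\qquad\tilde f_j(x)\coloneqq\E f_j^x(\sqrt{v_j}\,G).
\]
Clearly $f_j^x\in\mathcal F_L$ for every $x$. Also $\tilde f_j\in\mathcal F_L$. Indeed, it is even, it is log-concave by Pr\'ekopa's theorem, and $e^{L|x|^2/2}\tilde f_j(x)$ is an average of log-convex functions and hence log-convex. Let $F^x$ and $\tilde F$ be the corresponding products.

The bilinear form $\E[F_1(G)F_2(G^\rho)]$ is positive semidefinite because $\rho>0$. The Cauchy--Schwarz inequality and the definition of $\Lambda^*$ therefore give
\[
\E[F^x(G)F^{x'}(G^\rho)]\le\Lambda^*\tilde F(x)\tilde F(x').
\]
Take two independent copies of the pair $(G,G^\rho)$. Their sum and difference, divided by $\sqrt2$, are again independent copies of this pair. Conditioning on the sum, we obtain
\[
\big(\E[F(G)F(G^\rho)]\big)^2\le\Lambda^*\,\E[\tilde F(G)\tilde F(G^\rho)].
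\]
The same rotation gives $\E\tilde f_j(\sqrt{v_j}\,G)=(\E f_j(\sqrt{v_j}\,G))^2$. Thus $\Lambda(\mathbf f)^2\le\Lambda^*\Lambda(\tilde{\mathbf f})$, and $\tilde{\mathbf f}$ is a maximizer whenever $\mathbf f$ is.

Let $\nu_j$ be the probability measure with density proportional to $f_j(x)e^{-|x|^2/(2v_j)}$. It is centered and has finite covariance. The measure associated in the same way with $\tilde f_j$ is the law of $(Y+Y')/\sqrt2$ for independent $Y,Y'\sim\nu_j$. Start from a maximizer and iterate $\mathbf f\mapsto\tilde{\mathbf f}$, normalizing at the origin. A subsequence converges to a maximizer. By the central limit theorem, its associated measures are centered Gaussian. Its components are therefore of the form $e^{-\langle x,A_jx\rangle/2}$, and $A_j\succeq0$ by log-concavity. Hence $\Lambda^*\le1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:noise} and first consequences}\label{sec:conseq}

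\begin{proof}[Proof of Theorem~\ref{thm:noise}]
Let $K\subseteq\R^m$ be closed, convex and symmetric, with nonempty interior. The function $\exp\{-L\operatorname{dist}(x,K)^2/2\}$ belongs to $\mathcal F_L$. Use it for every $f_j$ in Lemma~\ref{lem:func} and let $L\to\infty$. This gives
\[
-\log\Pp\{G\in K,\ G^\rho\in K\}\ge-\sum_jc_j\log\gamma(v_j^{-1/2}K).
\]
As $N\to\infty$, Fatou's lemma shows that the left side is at least $-\log\gamma(K)-\E\log\gamma(RK)$.

In a separable Banach space, $\|x\|=\sup_j|\xi_j(x)|$ for some continuous linear functionals $\xi_j$. Put $\|x\|_m\coloneqq\max_{j\le m}|\xi_j(x)|$, and let $\phi^{(m)}$ be the small-ball function of this seminorm. The vector $(\xi_j(X))_{j\le m}$ is a linear image of $G$, so the inequality holds for $\|\cdot\|_m$. Since $\phi^{(m)}\uparrow\phi$, monotone convergence finishes the proof.
\end{proof}

The (B)-theorem of Cordero-Erausquin, Fradelizi and Maurey \cite{CFM} states that $u\mapsto\gamma(e^uK)$ is log-concave for symmetric convex $K$. By the approximation above, $u\mapsto\phi(e^u)$ is convex. It is also finite, positive, and decreases from $\infty$ to $0$. In particular, $r_n$ is well defined and tends to $0$. We use the right derivative to define the \emph{effective dimension} $d(r)\coloneqq-r\phi'(r)>0$. Then
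\begin{equation}\label{eq:tangent}
\phi(e^ur)\ge\phi(r)-u\,d(r),\qquad u\in\R.
\end{equation}
The quantity that enters the second moment is
\[
Q_r(\rho)\coloneqq\frac{\Pp\{\|X\|\le r,\ \|X^\rho\|\le r\}}{\Pp\{\|X\|\le r\}^2},\qquad|\rho|\le1 .
\]

\begin{corollary}\label{cor:Q}
For $|\rho|<1$,
\[
\log Q_r(\rho)\le\E[\phi(r)-\phi(Rr)]\le\E\min\{d(r)\log R,\ \phi(r)\}\le\frac{d(r)}2\log\frac1{1-\rho^2}.
\]
\end{corollary}

\begin{proof}
The first two inequalities follow from Theorem~\ref{thm:noise} and \eqref{eq:tangent}. For the third, substitute $u=\sqrt{1+\tau^2e^{-4y}}-1$ for $y\ge0$. Then
\begin{equation}\label{eq:subst}
\Pp\{\log R>y\}=\frac u{1+u},\qquad-dy=\frac{(1+u)\,du}{2u(2+u)},\qquad0<u\le u_0\coloneqq\frac{2\rho^2}{1-\rho^2}.
\end{equation}
Hence $\E\log R=\int_0^{u_0}\frac{du}{2(2+u)}=-\frac12\log(1-\rho^2)$.
\end{proof}

With the ambient dimension in place of $d(r)$, the last bound is the type of density estimate used in finite-dimensional balancing \cite{TMR}.

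\section{A lognormal limit}\label{sec:logn}

This section shows that a strict second-moment condition already forces a lognormal limit, and hence the existence of solutions with high probability. Let $h$ be the binary entropy in natural units, and let
\[
I(\rho)\coloneqq\log2-h\Big(\frac{1+\rho}2\Big)=\sum_{k\ge1}\frac{\rho^{2k}}{2k(2k-1)}.
\]
Let $\rho_n\coloneqq\langle\sigma,\sigma'\rangle/n$ be the overlap of two independent uniform signings. Then $\Pp\{\rho_n=\rho\}\le e^{-nI(\rho)}$.

\begin{proposition}\label{prop:logn}
Let $n\to\infty$ along any sequence, and let the space, the vector $X$ and the radius $s$ depend on $n$. Put $Q\coloneqq Q_s$ and $W\coloneqq N_n(s)/\E N_n(s)$. Assume the following.
\begin{enumerate}
\item[(A)] We have $2^ne^{-\phi(s)}\to\infty$, and there is a fixed $t>0$ with $\phi(e^{-t}s)\le n\log2$ for large $n$.
\item[(B)] For every $\eta\in(0,1)$ there is $\delta>0$ such that, for large $n$,
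\[
\log Q(\rho)\le(1-\delta)nI(\rho)\qquad\text{for all }|\rho|\le1-\eta .
\]
\end{enumerate}
Then $\log\E W^2$ is bounded. Along any subsequence on which it converges to $\lambda$, we have $W\xrightarrow{d}\mathrm{Lognormal}(-\lambda/2,\lambda)$. In particular, $\Pp\{N_n(s)\ge1\}\to1$.
\end{proposition}

The proof has three steps. We show that only overlaps of order $n^{-1/2}$ matter, we bound the cumulants of the Gaussian measure conditioned on the ball, and we compute the joint moments of the chaos components of $W$.

\subsection{The second moment}

Let $f\coloneqq e^{\phi(s)}\mathbf 1\{\|\cdot\|\le s\}$, and let $f=\sum_kf_k$ be its Wiener chaos decomposition under the law of $X$. Then $f_0=1$, and $f_k=0$ for odd $k$. Moreover,
\begin{equation}\label{eq:chaos}
Q(\rho)=\sum_k\|f_k\|_2^2\rho^k,\qquad W=\sum_kU_k,\qquad U_k\coloneqq2^{-n}\sum_\sigma f_k(S_\sigma).
\end{equation}
The $U_k$ are orthogonal, and $\E U_k^2=\|f_k\|_2^2\,\E\rho_n^k$.

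We may assume that the space is finite-dimensional. Indeed, for fixed $n$, replace the norm by the seminorm $\|\cdot\|_m$ of Section~\ref{sec:conseq}. As $m\to\infty$, the resulting $f^{(m)}$ and $W^{(m)}$ converge to $f$ and $W$ in $L^2$. So we can choose $m=m(n)$ with $\E(W^{(m)}-W)^2\le1/n$ and $|Q^{(m)}(\rho)-Q(\rho)|\le\rho^2/n$ for all $\rho$. Condition (A) persists because $\phi^{(m)}\le\phi$. Condition (B) persists, with $\delta/2$, because $Q\ge1$.

For the rest of this section, $X=G$ is standard Gaussian in $\R^m$ and the ball of radius $s$ is a closed symmetric convex set $K$. Let $\nu$ be $\gamma$ conditioned on $K$, let $Y\sim\nu$, and put
\[
A\coloneqq\mathrm{Id}-\Cov(Y),\qquad b_n\coloneqq\tr(A^2)/n,\qquad d\coloneqq d(s).
\]
By the Brascamp--Lieb variance inequality \cite{BL},
\begin{equation}\label{eq:poinc}
\Var_\nu(p)\le\E_\nu|\nabla p|^2\qquad\text{for every polynomial }p .
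\end{equation}
Hence $0\preceq A\preceq\mathrm{Id}$. Differentiating $\gamma(uK)=(2\pi)^{-m/2}u^m\int_Ke^{-u^2|y|^2/2}dy$ at $u=1$ shows that $d=\tr A$. By (A) and \eqref{eq:tangent},
\begin{equation}\label{eq:budget}
\phi(s)+td\le n\log2,\qquad\text{so}\qquad\tr A=\Oo(n).
\end{equation}
We also note that $Q''(0)=2\|f_2\|_2^2=nb_n$. Thus (B) gives $\limsup b_n<1$.

\begin{lemma}\label{lem:tail}
We have $\lim_{N\to\infty}\limsup_n\sum_{k>N}\E U_k^2=0$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:ui}
\lim_{T\to\infty}\limsup_n\E\big[Q(\rho_n);\ |\rho_n|>T/\sqrt n\big]=0 .
\end{equation}
Fix $\eta$ so small that $h(x)\le0.09$ and $h(x)\log(1/x)\le t/2$ for $0<x\le\eta$.

\emph{Overlaps near $\pm1$.} By symmetry it suffices to consider $\rho=1-2k/n$ with $0\le k\le\eta n$. The term $k=0$ equals $2^{-n}e^{\phi(s)}=o(1)$. For $k\ge1$ we have $1-\rho^2\ge k/n$. By Corollary~\ref{cor:Q}, the $k$th term is at most
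\[
2^{-n}e^{nh(k/n)}\min\big\{(n/k)^{d/2},\ e^{\phi(s)}\big\}.
\]
If $d\log(n/k)\le n$, this is at most $\exp\{n(0.09+\frac12-\log2)\}\le e^{-n/10}$. Otherwise, by \eqref{eq:budget}, it is at most
\[
e^{nh(k/n)-td}\le\exp\Big\{nh(k/n)-\frac{tn}{\log(n/k)}\Big\}\le\exp\Big\{-\frac{tn}{2\log n}\Big\}.
\]
These terms sum to $o(1)$.

\emph{Intermediate overlaps.} Take $\delta$ from (B). Choose $\eta_0\in(0,1-\eta)$ with $\theta\coloneqq(1-\delta)(1+\eta_0^2)<1$. The range $\eta_0\le|\rho|\le1-\eta$ contributes at most $(n+1)e^{-\delta nI(\eta_0)}=o(1)$.

\emph{Small overlaps.} For $|\rho|\le\eta_0$, the bound $I(\rho)\le\rho^2(1+\rho^2)/2$ gives $Q(\rho)\le e^{\theta n\rho^2/2}$. Fix $\theta'\in(\theta,1)$. For a standard normal $\xi$,
\[
\E e^{\theta'n\rho_n^2/2}=\E\cosh^n\big(\xi\sqrt{\theta'/n}\big)\le(1-\theta')^{-1/2}.
\]
So the range $T/\sqrt n<|\rho|\le\eta_0$ contributes at most $(1-\theta')^{-1/2}e^{-(\theta'-\theta)T^2/2}$. This proves \eqref{eq:ui}.

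The series for $Q$ in \eqref{eq:chaos} is even and has nonnegative coefficients. Hence, for fixed $T$ and large $n$,
\[
\sum_{k>N}\E U_k^2\le\E\big[Q(\rho_n);\ |\rho_n|>T/\sqrt n\big]+2^{-N}Q(2T/\sqrt n),
\]
and $Q(2T/\sqrt n)\le e^{2T^2}$. Let $n$, $N$ and $T$ tend to infinity in this order.
\end{proof}

\subsection{Dimension-free cumulant bounds}

Let $M(\theta)\coloneqq e^{-|\theta|^2/2}\E e^{\langle\theta,Y\rangle}$ for $\theta\in\R^m$, and let $C_k\coloneqq\nabla^k\log M(0)$. Then $C_k=0$ for odd $k$, and $C_2=-A$. For $k\ge3$, $C_k$ is the $k$th cumulant tensor of $Y$.

\begin{lemma}\label{lem:cum}
For every $k\ge1$, we have $\|C_{k+1}\|_{\HS}^2\le(k!)^2\tr A$.
\end{lemma}

\begin{proof}
For $k=1$ this follows from $0\preceq A\preceq\mathrm{Id}$. Define the symmetric tensor-valued Appell polynomials $P_k$ by
\[
\frac{e^{\langle\theta,y\rangle}}{\E e^{\langle\theta,Y\rangle}}=\sum_{k\ge0}\frac{\langle P_k(y),\theta^{\otimes k}\rangle}{k!}.
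\]
For a symmetric $k$-tensor $B$, put $p_B\coloneqq\langle P_k,B\rangle$. Comparing coefficients in $\theta$ gives, for $k\ge1$,
\[
\E_\nu p_B=0,\qquad\partial_ip_B=k\,p_{B(e_i,\cdot)} .
\]
For $k\ge2$ it also gives $\E[Y_i\,p_B(Y)]=\langle C_{k+1}(e_i,\cdot),B\rangle$. By \eqref{eq:poinc} and induction on $k$,
\[
\E_\nu p_B^2\le\E_\nu|\nabla p_B|^2\le(k!)^2\|B\|_{\HS}^2 .
\]

The bilinear form $\mathcal D(p,q)\coloneqq\E_\nu\langle\nabla p,\nabla q\rangle-\Cov_\nu(p,q)$ is positive semidefinite by \eqref{eq:poinc}. We have $\mathcal D(y_i,y_i)=A_{ii}$. For $k\ge2$ we have $\E_\nu\nabla p_B=0$, so $\mathcal D(y_i,p_B)=-\langle C_{k+1}(e_i,\cdot),B\rangle$. The Cauchy--Schwarz inequality for $\mathcal D$ yields
\[
\langle C_{k+1}(e_i,\cdot),B\rangle^2\le A_{ii}\,(k!)^2\|B\|_{\HS}^2 .
\]
Take $B=C_{k+1}(e_i,\cdot)$ and sum over $i$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:logn}}

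Every subsequence has a further subsequence on which $b_n\to b\in[0,1)$, and we work along such a subsequence. Consider the formal power series $\mathcal W_n(z)\coloneqq\sum_{k\ge0}U_{2k}z^k$.

\paragraph{Joint moments.}
We claim that for every $q$, coefficient by coefficient,
\begin{equation}\label{eq:moments}
\E\prod_{j=1}^q\mathcal W_n(z_j)\longrightarrow\prod_{j<l}(1-bz_jz_l)^{-1/2}.
\end{equation}
Let $\mathrm{He}_k$ be the Hermite tensor of order $k$. The generating function of these tensors gives
\[
f_k=\frac1{k!}\langle\nabla^kM(0),\mathrm{He}_k\rangle,\qquad\nabla^kM(0)=\sum_{\mathcal P}\bigotimes_{B\in\mathcal P}C_{|B|},
\]
where $\mathcal P$ ranges over the partitions of the $k$ slots.

Fix even integers $k_1,\dots,k_q$. Let $\sigma^1,\dots,\sigma^q$ be independent uniform signings, with overlaps $\rho_{jl}$. Given the signings, $S_{\sigma^j}$ and $S_{\sigma^l}$ have cross-covariance $\rho_{jl}\mathrm{Id}$. By Wick's formula \cite[Chapter 3]{Jan}, $\prod_jk_j!\cdot\E\prod_jU_{k_j}$ is a sum over diagrams. A diagram has $q$ groups of $k_1,\dots,k_q$ slots. It consists of a partition of each group into blocks and a perfect matching of all the slots, with no edge inside a group. Its value is the product of two factors:
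\begin{itemize}
\item the contraction of the tensors $C_{|B|}$ along the matching;
\item the expectation $\E\prod\rho_{jl}$, with one factor for each edge between groups $j$ and $l$.
\end{itemize}
The number of diagrams does not depend on $n$.

View the blocks as the vertices of a multigraph with $\mathsf v$ vertices and $\mathsf e=\frac12\sum_jk_j$ edges. This graph has no loops. Since $C_1=0$, we may assume that all degrees are at least two, so $\mathsf v\le\mathsf e$. The second factor is $\Oo(n^{-\mathsf e/2})$. The first is at most $\prod_B\|C_{|B|}\|_{\HS}$ in absolute value, as one sees by merging two vertices at a time and applying the Cauchy--Schwarz inequality. By Lemma~\ref{lem:cum} and \eqref{eq:budget}, this product is $\Oo(n^{\mathsf v/2})$.

A diagram is therefore negligible unless $\mathsf v=\mathsf e$, that is, unless the graph is a disjoint union of cycles. A cycle of length $i\ge2$ contributes $\tr(-A)^i=\Oo(n)$ to the first factor. So the diagram is negligible unless there are $\mathsf e/2$ cycles, all of them double edges. Each double edge contributes $\tr A^2=nb_n$.

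Suppose there are $u_{jl}$ double edges between groups $j$ and $l$, so that $2\sum_{l\ne j}u_{jl}=k_j$. There are $\prod_jk_j!/\prod_{j<l}(2u_{jl})!$ choices of the matching. There are then $\prod_{j<l}(2u_{jl}-1)!!$ ways to pair its edges, and this pairing determines the partitions. Hence
\[
\E\prod_jU_{k_j}=\sum_{(u_{jl})}\E\prod_{j<l}\frac{(b_n\,n\rho_{jl}^2)^{u_{jl}}}{2^{u_{jl}}u_{jl}!}+o(1).
\]
The vector $(\sqrt n\,\rho_{jl})_{j<l}$ is a normalized sum of bounded i.i.d. vectors with mean zero and identity covariance. It converges to a standard Gaussian vector together with all its moments. Since $\sum_u\frac{(2u-1)!!}{2^uu!}y^u=(1-y)^{-1/2}$, we obtain \eqref{eq:moments}.

\paragraph{Identification of the limit.}
Let $\xi_1,\xi_2,\dots$ be independent standard normal variables, and define
\[
\mathcal W(z)\coloneqq\exp\Big\{\sum_{i\ge1}\sqrt{\frac{b^i}{2i}}\,\xi_iz^i-\sum_{i\ge1}\frac{b^i}{4i}z^{2i}\Big\}.
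\]
Almost surely this function is analytic in the disc $|z|<b^{-1/2}$, which contains $1$. A direct computation gives $\E\prod_j\mathcal W(z_j)=\prod_{j<l}(1-bz_jz_l)^{-1/2}$, coefficient by coefficient. By \eqref{eq:moments}, all joint moments of the coefficients of $\mathcal W_n$ converge to those of $\mathcal W$.

Both series have constant term $1$. The first $N$ coefficients of the formal logarithm of such a series are fixed polynomials in its first $N$ nonconstant coefficients, and conversely. So the joint moments of the first $N$ coefficients of $\log\mathcal W_n$ converge to those of $\log\mathcal W$. The latter coefficients form a Gaussian vector, which is determined by its moments. The convergence therefore holds in distribution.

Taking the formal exponential, we see that $\sum_{k\le N}U_{2k}$ converges in distribution to the corresponding partial sum of the Taylor series of $\mathcal W$ at $z=1$. By Lemma~\ref{lem:tail}, $W\xrightarrow{d}\mathcal W(1)$. This limit is $\mathrm{Lognormal}(-\lambda/2,\lambda)$ with
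\[
\lambda=\sum_{i\ge1}\frac{b^i}{2i}=-\frac12\log(1-b).
\]
Finally, \eqref{eq:moments} with $q=2$ and Lemma~\ref{lem:tail} give $\E W^2\to(1-b)^{-1/2}=e^\lambda$. The limit law has no atom at $0$, so $\Pp\{W=0\}\to0$. Since the initial subsequence was arbitrary, the proposition follows. \qed

\section{Balancing Gaussian processes}\label{sec:bal}

It remains to compare the bounds of Corollary~\ref{cor:Q} with the entropy cost $nI(\rho)$. We do this for general $\phi$ in Section~\ref{sec:general} and for regularly varying $\phi$ in Section~\ref{sec:regular}. Section~\ref{sec:counter} contains the counterexample.

We first record that, for fixed infinite-dimensional $X$,
\begin{equation}\label{eq:first}
s_n/r_n\to\zeta\in(0,\infty)\quad\Longrightarrow\quad\E N_n(s_n)\to\begin{cases}0,&\zeta<1,\\ \infty,&\zeta>1.\end{cases}
\end{equation}
Indeed, for every $k$ there are $k$ functionals of $X$ with nondegenerate covariance, so $\Pp\{\|X\|\le r\}=\Oo(r^k)$. By \eqref{eq:tangent}, $d(r)\ge(\phi(r)-\phi(1))/\log(1/r)$ for $r<1$. Hence $d(r)\to\infty$ as $r\to0$. Now apply \eqref{eq:tangent} at the larger of $s_n$ and $r_n$. The first case of \eqref{eq:first} and Markov's inequality give the lower bounds in Theorems~\ref{thm:main} and~\ref{thm:sharp}.

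\subsection{The general upper bound}\label{sec:general}

\begin{lemma}\label{lem:22}
For $0<\rho<1$ and $\ell\ge0$, we have $\E\min\{\log R,\ell\}\le(\ell+0.22)\,I(\rho)/\log2$.
\end{lemma}

\begin{proof}
Put $\omega\coloneqq\log4$ and $w\coloneqq(1-\rho^2)^{-1/\omega}-1$. Tops{\o}e \cite{Top} proved that $h(p)\le(\log2)(4p(1-p))^{1/\omega}$ for $0\le p\le1$. Hence $I(\rho)/\log2\ge\iota\coloneqq w/(1+w)$. In \eqref{eq:subst} we have $u_0=2((1+w)^\omega-1)>w$, and
\[
\E\min\{\log R,\ell\}-\iota\ell\le\int_0^\infty\big(\Pp\{\log R>y\}-\iota\big)_+dy=\frac\iota w\int_w^{u_0}\Big(1-\frac wu\Big)\frac{du}{2(2+u)}.
\]
The first factor of the last integrand increases and the second decreases. By Chebyshev's integral inequality, the right side is at most $\iota\,p_1(w)p_2(w)$, where
\[
p_1(w)\coloneqq1-\frac{\log z}{z-1}\quad\text{with }z\coloneqq\frac{u_0}w,\qquad p_2(w)\coloneqq\frac{\omega\log(1+w)-\log(1+w/2)}{2w}.
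\]
Since $(1+w)^\omega$ is convex, $z$ increases with $w$, and so does $p_1$. The numerator of $p_2$ is concave and vanishes at $0$, so $p_2$ decreases. To three decimals,
\[
p_1(1)=0.474,\quad p_1(2)=0.506,\qquad p_2(0+)=0.443,\quad p_2(1)=0.278,\quad p_2(2)=0.207 .
\]
Also $p_1\le1$. On $(0,1]$, $[1,2]$ and $[2,\infty)$, the product $p_1p_2$ is therefore at most $0.48\cdot0.45$, $0.51\cdot0.28$ and $0.21$, respectively. All three numbers are below $0.22$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose the first assertion fails. Then there is a sequence of triples $(n,X,r)$ along which $2^ne^{-\phi(r)}\to\infty$ while $\Pp\{N_n(5r/4)=0\}$ stays bounded away from zero. Necessarily $n\to\infty$.

Put $s\coloneqq5r/4$, $t\coloneqq\log(5/4)>0.223$ and $d\coloneqq d(s)$. Condition (A) holds, and $\phi(s)+td\le n\log2$ by \eqref{eq:tangent}. Corollary~\ref{cor:Q} and Lemma~\ref{lem:22}, with $\ell=\phi(s)/d$, give
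\[
\log Q_s(\rho)\le\frac{\phi(s)+0.22\,d}{\log2}\,I(\rho)\le(n-\epsilon_0d)\,I(\rho),\qquad\epsilon_0\coloneqq\frac{t-0.22}{\log2}>0 .
\]
For $|\rho|\le1-\eta$, Corollary~\ref{cor:Q} also gives
\[
\log Q_s(\rho)\le\frac{d\rho^2}{2(1-\rho^2)}\le\frac d\eta\,I(\rho).
\]
Whatever the value of $d$, we have $\min\{n-\epsilon_0d,\ d/\eta\}\le n/(1+\epsilon_0\eta)$. So (B) holds. Proposition~\ref{prop:logn} gives $\Pp\{N_n(s)=0\}\to0$, a contradiction.

The second assertion follows from the first and \eqref{eq:first}.
\end{proof}

\subsection{The sharp threshold}\label{sec:regular}

The next lemma explains the role of the exponent $2$.

\begin{lemma}\label{lem:two}
For $|\rho|<1$, we have $(\log2)\,\E[1-R^{-2}]\le I(\rho)-\rho^2(1-\rho^2)/30$.
\end{lemma}

\begin{proof}
For $0<\rho<1$,
\[
\E R^{-2}=\int_0^1\frac{dv}{\sqrt{1+\tau^2v^2}}=\frac{(1-\rho^2)\operatorname{artanh}\rho}\rho=1-\sum_{k\ge1}\frac{2\rho^{2k}}{4k^2-1}.
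\]
Hence $I(\rho)-(\log2)\E[1-R^{-2}]=\sum_{k\ge1}e_k\rho^{2k}$, where
\[
e_k\coloneqq\frac1{2k(2k-1)}-\frac{2\log2}{4k^2-1}.
\]
We have $e_1=\frac12-\frac23\log2>\frac1{30}$. For $k\ge2$ we have $e_k<0$, because $2k+1<4k\log2$. Finally, $\sum_ke_k=\log2-\log2=0$. The series is therefore at least $e_1\rho^2-e_1\rho^4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $s_n/r_n\to\zeta>\zeta_\alpha$, and put $\mu\coloneqq\max\{1,\alpha/2\}$. Condition (A) holds for any $t\in(0,\log\zeta)$, by \eqref{eq:first}. For large $n$,
\[
\mu\,\phi(s_n)\le n\log2 .
\]
For $\alpha\le2$ this is because $s_n>r_n$. For $\alpha>2$ it is because $\phi(s_n)\sim\zeta^{-\alpha}n\log2$ and $\zeta^\alpha>\mu$.

The functions $u\mapsto\phi(us_n)/\phi(s_n)$ are nonnegative and decreasing, and they converge pointwise to $u^{-\alpha}$. The convergence is thus uniform on compact subsets of $[1,\infty)$. Since $u^{-\alpha}\ge u^{-2\mu}$ and $u^{-2\mu}\to0$ as $u\to\infty$, we get
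\[
\Delta_n\coloneqq\sup_{u\ge1}\Big(u^{-2\mu}-\frac{\phi(us_n)}{\phi(s_n)}\Big)_+\to0 .
\]
Note that $1-R^{-2\mu}\le\mu(1-R^{-2})$ and $\Pp\{R>1\}\le2\rho^2$. By Corollary~\ref{cor:Q} and Lemma~\ref{lem:two},
\begin{align*}
\log Q_{s_n}(\rho)&\le\phi(s_n)\big(\E[1-R^{-2\mu}]+\Delta_n\Pp\{R>1\}\big)\\
&\le n(\log2)\big(\E[1-R^{-2}]+2\Delta_n\rho^2\big)\\
&\le nI(\rho)-n\rho^2\Big(\frac{1-\rho^2}{30}-2\Delta_n\Big).
\end{align*}
Since $I(\rho)\le\rho^2$, condition (B) holds with $\delta=\eta/60$. Proposition~\ref{prop:logn} gives part (2). It also gives the upper bound in part (1), because $\zeta>\zeta_\alpha$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fbm}]
Here $\alpha=1/H$ and $r_n\sim a(H)n^{-H}$. Parts (1) and (2) follow from Theorem~\ref{thm:sharp}(1), since $\max_H(2H)^{-H}=e^{1/(2e)}<1.21$.

For part (3), we have $Z_n(a)=N_n(s_n)$ with $s_n=a/\sqrt n$, and $s_n/r_n\to a/a_0>1$. Luo and Xu proved that
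\[
\frac{\E Z_n(a)^2}{(\E Z_n(a))^2}\to\Big(1-\frac\beta{a^2}\Big)^{-1/2}\qquad\text{for }a>a_0;
\]
see \cite[Section 3.1]{LX}. Thus $\lambda_n\to\lambda(a)$, and Theorem~\ref{thm:sharp}(2) applies.
\end{proof}

\subsection{Failure above exponent two}\label{sec:counter}

In the following example, each solution has exponentially many near-solutions around it, so the first moment overcounts.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Consider the space of sequences $x=(x_j)_{j\ge1}$ with $x_j\in\R^j$ and $|x_j|\to0$, under the norm $\sup_j|x_j|$. Let $\mathbf G=(G_j)_{j\ge1}$ consist of independent standard Gaussian vectors $G_j\in\R^j$, and let $X\coloneqq(j^{-2/\alpha-1/2}G_j)_{j\ge1}$. For small $r$, put
\[
J\coloneqq r^{-\alpha/2},\qquad y_j\coloneqq(j/J)^{4/\alpha},\qquad\Gamma\coloneqq\frac12\sum_{j\le J}j\,g(y_j),
\]
with $g$ as in Section~\ref{sec:noise}. Then $\|X\|\le r$ if and only if $|G_j|^2\le jy_j$ for all $j$.

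\emph{Small balls.} For $y\le1$, Stirling's formula and Chernoff's bound give, with an absolute constant $C$,
\[
(C\sqrt j)^{-1}e^{-jg(y)/2}\le\Pp\{|G_j|^2\le jy\}\le e^{-jg(y)/2}.
\]
For $j>J$, the probability $\Pp\{|G_j|^2\le jy_j\}$ is at least $1/2$. For $j>2J$, it differs from $1$ by an amount exponentially small in $j$. Hence
\[
\phi(r)=\Gamma+\Oo(J\log J)\sim\kappa r^{-\alpha},\qquad\kappa\coloneqq\frac12\int_0^1u\,g(u^{4/\alpha})\,du .
\]

\emph{A weighted count.} Take $r=(1+\e)r_n$ with $0<\e<1$. Then $\Gamma\sim(1+\e)^{-\alpha}n\log2$. Let $\mathbf G^{(i)}$ be the sequence that generates $X_i$, and put $\mathbf G_\sigma\coloneqq n^{-1/2}\sum_i\sigma_i\mathbf G^{(i)}$. Define
\[
q(x)\coloneqq\frac12\sum_{j\le J}\Big(\frac1{y_j}-1\Big)|x_j|^2,\qquad\Xi\coloneqq\sum_\sigma e^{-q(\mathbf G_\sigma)},\qquad\bar q\coloneqq\frac1n\sum_{i=1}^nq(\mathbf G^{(i)}).
\]
We have $\E\Xi=2^n\prod_{j\le J}y_j^{j/2}$. Because $\alpha>2$,
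\[
\E\bar q\le\frac12\sum_{j\le J}j\,(J/j)^{4/\alpha}=\Oo(J^2)\le C_\alpha n,
\]
where $C_\alpha$ does not depend on $\e$. Also $\Var\bar q\le2(\E\bar q)^2/n$. So with probability $1-o(1)$, both $\Xi\le n\,\E\Xi$ and $\bar q\le2C_\alpha n$.

Suppose that these two bounds hold and that $\|S_\sigma\|\le r$ for some $\sigma$. Then $q(\mathbf G_\sigma)\le\frac12\sum_{j\le J}j(1-y_j)$. Obtain $\sigma'$ from $\sigma$ by flipping each coordinate independently with probability $\delta\in(0,1/2)$. Averaging over the flips only,
\[
\E_{\sigma'}q(\mathbf G_{\sigma'})=(1-2\delta)^2q(\mathbf G_\sigma)+4\delta(1-\delta)\bar q\le\frac12\sum_{j\le J}j(1-y_j)+8C_\alpha\delta n .
\]
The law of $\sigma'$ has entropy $nh(\delta)$, so Jensen's inequality gives $\log\Xi\ge nh(\delta)-\E_{\sigma'}q(\mathbf G_{\sigma'})$. Comparing with $\Xi\le n\,\E\Xi$, we find
\[
\Gamma\le n\big(\log2-h(\delta)+8C_\alpha\delta\big)+\log n .
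\]
Choose $\delta$ with $h(\delta)>8C_\alpha\delta$. Then choose $\e$ with $(1+\e)^{-\alpha}\log2>\log2-h(\delta)+8C_\alpha\delta$. The last display is false for large $n$. Hence $N_n(r)=0$ with probability $1-o(1)$.
\end{proof}

\section{Conclusion}\label{sec:con}

The small-ball function determines the discrepancy of independent Gaussian vectors in every norm, up to a factor $5/4$. It determines the discrepancy exactly when the small-ball exponent is at most $2$, and this range cannot be enlarged.

Several questions are not settled here. For fBm with $H<1/2$ in the uniform norm, we do not identify the constant. We expect it to be $a(H)$, but Theorem~\ref{thm:counter} shows that a proof must use more about the process than the asymptotics of $\phi$. The best constant in Theorem~\ref{thm:main} lies in $(1,5/4]$, and we do not know its value.

Our convergence statements carry no rate, so they do not supply the exponentially small failure probability that \cite{LX} would use to turn their overlap gap property into a hardness theorem. The proofs are also nonconstructive. It would be interesting to know whether the best loss attainable in polynomial time can likewise be read from $\phi$.

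\end{document}
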